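\documentclass[abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Mb}{\overline{\mathcal{M}}_8}
\newcommand{\Rb}{\overline{\mathcal{R}}_{8,3}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\dr}{\delta_0^{(1)}}

\title{The Prym--Green determinant and a canonical form on the level $3$ modular variety over $\overline{\mathcal{M}}_8$}
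\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the universal Jacobian of genus $8$ we divide the Prym--Green determinant by the theta function of the Mukai bundle. Restricted to the points of order three, the quotient is a holomorphic form of top degree on every smooth projective model of $\R_{8,3}$. Hence $\R_{8,3}$ has positive geometric genus. We also prove that its Kodaira dimension is positive.

Along the way we find that a divisor class on which Bruns's proof that $\R_{8,3}$ is of general type depends is not pseudo-effective. That proof therefore fails. We do not decide whether the statement is true.
\end{abstract}

\section{Introduction}

Let $\R_{g,\ell}$ be the moduli space of pairs $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta$ is a line bundle of order $\ell$. Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS} studied its birational geometry through the syzygies of the paracanonical bundle $\omega_C\otimes\eta$, and showed that $\R_{g,3}$ is of general type for $g\geq12$. Bruns \cite{Br} asserted the same for $g=8$. He used the locus where $H^0(C,E_C\otimes\eta)\neq0$, with $E_C$ the rank two \emph{Mukai bundle} that embeds $C$ in the Grassmannian $G(2,6)$. Farkas \cite{Fa} has recently applied a divisor of the same kind to $\R_{16,2}$.

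Arguments of this type produce sections of high multiples of the canonical class. They do not show that the canonical bundle itself has a section, which is what matters for Hodge theory and for zero-cycles. Our main result constructs such a section.

\begin{theorem}\label{thm:main}
Every smooth projective model of $\R_{8,3}$ carries a nonzero holomorphic $21$-form. Moreover, the Kodaira dimension of $\R_{8,3}$ is at least $1$.
\end{theorem}

In particular $\R_{8,3}$ is not uniruled. The form comes from the compactified universal Jacobian $\J$, on which we put $\theta=-\frac12\langle\eta,\eta\rangle$. The failure of the Prym--Green vanishing $K_{2,1}(C,\omega_C\otimes\eta)=0$ defines a determinantal divisor $\fZ\subset\J$. The theta divisors of the Mukai bundles sweep out a divisor $\fB\subset\J$.

\begin{theorem}\label{thm:split}
We have $\fZ=\fB+\fK$ with $\fK$ effective, and
\[
[\fB]=14\lambda-2\delta_0+2\theta,\qquad [\fK]=13\lambda-2\delta_0+6\theta .
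\]
Neither divisor contains $\R_{8,3}$.
\end{theorem}

The term $6\theta$ restricts exactly to the ramification divisor of $\Rb\to\Mb$, so $\fK$ cuts out a canonical divisor.

Several ingredients were known before. That $\fZ$ does not contain $\R_{8,3}$ was checked by computer in \cite{CEFS}. Colombo, Farkas, Verra and Voisin \cite{CFVV} studied $\fZ$ geometrically and found two families in it, distinguished by the rank of the syzygy. Truong \cite{Tr} proved that $\fZ$ is invariant under $\eta\mapsto\eta^{-1}$. Deformations of the Koszul matrix of a rational nodal curve are used in \cite{PW,Tr}, in higher genus and by computer. We need such a deformation too, at a point where it can be computed by hand.

The second sentence of Theorem \ref{thm:main} would follow from the main theorem of \cite{Br}. However, the proof of that theorem rests on Proposition 6.4 there, which is false. (We refer throughout to the arXiv version of 2016.)

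\begin{theorem}\label{thm:error}
The restriction of $\fB$ to the locus of level $3$ curves with irreducible stable model has class
\[
14\lambda-2(\delta_0'+\delta_0'')-\tfrac{16}{3}\dr
\]
and contains neither $\Delta_0'$ nor $\Delta_0^{(1)}$. The class
$196\lambda-28(\delta_0'+2\delta_0'')-\frac{308}{3}\dr$,
claimed to be effective in \cite[Proposition 6.4]{Br}, is not the restriction of any pseudo-effective class on $\Rb$.
\end{theorem}

The virtual class computed in \cite{Br} is confirmed. The error lies in the additional vanishing along $\Delta_0^{(1)}$. After the correction, the two divisors used there combine to give exactly the canonical class, with no multiple of $\lambda$ to spare. We have not been able to restore the general type statement, and Theorem \ref{thm:main} neither implies it nor follows from it. Corollary \ref{cor:criterion} states what would suffice.

\paragraph{Outline of the paper}
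Section \ref{sec:moduli} fixes notation for the moduli spaces. Section \ref{sec:mukai} treats the Mukai bundle on smooth and nodal linear sections of $G(2,6)$. In section \ref{sec:divisors} we compute the Prym--Green determinant near a boundary point of $\Rb$ and show that $\fB$ divides it. Theorems \ref{thm:split} and \ref{thm:error} are proved in section \ref{sec:classes}, and Theorem \ref{thm:main} in section \ref{sec:application}.

\section{Level curves and the universal Jacobian}\label{sec:moduli}

We work with moduli stacks. We disregard the scalar automorphisms of $\eta$, and consider only line bundles on which they act trivially. Let $\M'\subset\Mb$ be the open substack of irreducible curves.

\subsection{Level curves}

The following facts can be found in \cite[Section 1]{CEFS}. The stack $\Rb$ of quasi-stable level $3$ curves is smooth, proper and irreducible. The forgetful map $\pi\colon\Rb\to\Mb$ has degree $3^{16}-1$, and
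\[
\pi^*\delta_0=\delta_0'+\delta_0''+3\dr .
\]
The divisors $\Delta_0'$, $\Delta_0''$, $\Delta_0^{(1)}$ have degrees $3(3^{14}-1)$, $2$, $2\cdot3^{14}$ over $\Delta_0$. The last one parametrizes curves with an exceptional component, and it is the only ramification divisor. Thus
\begin{equation}\label{eq:canonical}
K_{\Rb}=13\lambda-2(\delta_0'+\delta_0'')-4\dr-2\sum_{i=1}^4\pi^*\delta_i .
\end{equation}
We put $\R'=\pi^{-1}(\M')$.

Regular functions on $\R_{8,3}$ are constant, because they are integral over the ring of regular functions on $\M_8$. Consequently the boundary divisors are linearly independent in the rational Picard group. Pushing forward to $\M_8$ also shows that an effective divisor has nonnegative $\lambda$-coefficient.

\subsection{The universal Jacobian}

Let $\J$ be the stack of pairs $[X,\eta]$, where $X$ is quasi-stable with stable model in $\M'$, and $\eta$ is a line bundle of total degree $0$ having degree $1$ on each exceptional component. Equivalently, $\J$ parametrizes torsion-free sheaves of rank one and degree $0$ on the curves of $\M'$; see \cite{Ca,EP}. It is smooth, and it is flat over $\M'$ with integral fibers.

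An exceptional component contributes two local coordinates $u,v$, which smooth its two nodes. Their product smooths the node of the stable model. So curves with an exceptional component occur in codimension two. The natural map $\R'\to\J$ is given in these coordinates by $(u,v)=(\tau,\tau^2)$, where $\tau=0$ is a branch of $\Delta_0^{(1)}$.

We write $2\theta$ for the class of the line bundle $\langle\eta,\eta\rangle^{-1}$, the inverse of the Deligne pairing. On level curves of compact type $\langle\eta,\eta\rangle^{3}=\langle\eta^3,\eta\rangle$ is trivial. By \cite[Proposition 1.6]{CEFS},
\begin{equation}\label{eq:theta}
\theta|_{\R'}=\tfrac13\dr\quad\text{in }\Pic(\R')\otimes\mathbb{Q}.
\end{equation}

\begin{lemma}\label{lem:pic}
A line bundle on $\J$ that is algebraically trivial on the generic Jacobian is an integral combination of $\lambda$ and $\delta_0$. In particular $\Pic(\J)$ is torsion-free.
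\end{lemma}

\begin{proof}
By the strong Franchetta theorem \cite{Me}, the rational points of the Picard scheme of the generic curve are the multiples of the canonical class. So the line bundle is trivial on the generic Jacobian. As the fibers are integral, it comes from $\M'$. Finally, $\Pic(\M')$ is freely generated by $\lambda$ and $\delta_0$ by \cite{AC}.
\end{proof}

\section{Mukai bundles}\label{sec:mukai}

Let $P$ be a vector space of dimension $6$. Let $G\subset\PP^{14}$ be the Grassmannian of its two-dimensional quotients, and $E$ the quotient bundle. We use the following results of Mukai \cite{Mu}. A smooth curve $C$ of genus $8$ is a transversal linear section of $G$ if and only if it has no $\mathfrak{g}^2_7$. In that case $E_C=E|_C$ is stable, and it is the only stable bundle of rank two with canonical determinant and six sections. By Raynaud \cite[Proposition 1.6.2]{Ra}, the condition $H^0(E_C\otimes\eta)\ne0$ defines a divisor in $\Pic^0(C)$. Its class is twice the principal polarization.

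\subsection{Nodal linear sections}

Let $\GG\subset\operatorname{Gr}(7,\wedge^2P)$ be the open set of systems of seven linear forms that cut out an integral nodal curve on $G$. Denote by $\sigma$ the Pl\"ucker class and by $m\colon\GG\to\M'$ the moduli map, which is dominant.

A very general two-dimensional linear section $S$ of $G$ is a K3 surface whose Picard group is generated by the hyperplane class. A Lefschetz pencil on $S$ is therefore a complete line in $\GG$. It follows that the complement of $\GG$ has codimension at least two, and that
\begin{equation}\label{eq:pencil}
m^*\lambda=9\sigma,\qquad m^*\delta_0=(24+14+28)\sigma=66\sigma .
\end{equation}

\begin{lemma}\label{lem:slope}
If $a\lambda-b'\delta_0'-b''\delta_0''-b^{(1)}\dr$ is the restriction to $\R'$ of a pseudo-effective class, then
\[
9(3^{16}-1)a-66\bigl(3(3^{14}-1)b'+2b''+2\cdot3^{14}b^{(1)}\bigr)\geq0 .
\]
\end{lemma}

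\begin{proof}
The left side is the degree of the pushforward under $\pi$ on a Lefschetz pencil as above. These pencils lie in $\M'$ and pass through the general point of $\Mb$.
\end{proof}

\begin{lemma}\label{lem:smooth}
The map $m$ is smooth.
\end{lemma}

\begin{proof}
We first show that $\mathfrak{sl}(P)\otimes\OO\to T_{\GG}$ is injective on every fiber. Suppose a nonzero element of $\mathfrak{sl}(P)$ fixes the point defining a curve $C$. Since $C$ is stable, its flow fixes $C$ pointwise, so it induces an endomorphism of $E|_C$. The eigenvalues of this endomorphism are constant. Subtracting one of them, we obtain a nonzero $Y\in\operatorname{End}(P)$ that induces an endomorphism of generic rank at most one.

If the rank is one, each of $\ker Y$ and $\operatorname{im}Y$ generates a subsheaf of rank at most one. If it is zero, some nonzero element of $P$ vanishes on $C$. In the first case $\wedge^2P_3$ vanishes on $C$ for a three-dimensional subspace $P_3$, and in the second case $p\wedge P$ does for some $p\ne0$. Either space of linear forms has dimension at least three and cuts out a sixfold in $G$. It lies among the seven equations, because $C$ spans its $\PP^7$. The remaining equations, at most four, cannot cut a sixfold down to a curve. This is a contradiction.

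Hence $dm$ induces a map $T_{\GG}/(\mathfrak{sl}(P)\otimes\OO)\to m^*T_{\M'}$ between vector bundles of rank $21$, which is generically invertible. The source has determinant $15\sigma$. By \eqref{eq:pencil} the target has determinant $(2\cdot66-13\cdot9)\sigma=15\sigma$. So the determinant of the map is a nonzero constant.
\end{proof}

\subsection{The theta divisor}

By uniqueness of $E_C$, its theta divisor on the generic Jacobian is defined over the function field of $\M_8$. We let $\fB\subset\J$ be its closure.

The divisor $\fB$ is reduced. Indeed, the N\'eron--Severi group of the geometric generic Jacobian is generated by the polarization. A nonreduced theta divisor of $E_C$ would thus be twice the theta divisor of a uniquely determined line bundle of degree $7$, contradicting \cite{Me}.

On $\J\times_{\M'}\GG$, the determinant of $R\Gamma(X,E\otimes\eta)$ defines a divisor $\fB^{\det}$, whose points are those with $H^0(X,E\otimes\eta)\neq0$.

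\begin{lemma}\label{lem:congruence}
There are integers $a$, $b$ and $t\geq0$ such that
\[
[\fB]=a\lambda-b\delta_0+2\theta,\qquad \fB^{\det}=m^*(\fB+t\Delta_0),\qquad 3a-22(b-t)=-2 .
\]
\end{lemma}

\begin{proof}
The first formula follows from Lemma \ref{lem:pic}. The divisors $\fB^{\det}$ and $m^*\fB$ agree over the generic point of $\GG$. The second has no vertical component, since $m$ is smooth. By Raynaud's theorem, a vertical component of the first must lie over the discriminant $m^*\Delta_0$, which is irreducible and reduced. This gives the second formula.

By Riemann--Roch, $[\fB^{\det}]=2\theta-c_1R\Gamma(E)$. Over a pencil on a K3 section $S$, the restriction of $E$ to the total space is the cokernel of
\[
E(-1)\boxtimes\OO(-1)\longrightarrow E\boxtimes\OO\qquad\text{on }S\times\PP^1 .
\]
So $c_1R\Gamma(E)$ has degree $\chi(S,E^\vee)=6$, and $[\fB^{\det}]=2\theta-6\sigma$. Comparison with \eqref{eq:pencil} gives $9a-66(b-t)=-6$.
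\end{proof}

\section{Constructing the divisors}\label{sec:divisors}

\subsection{The Prym--Green determinant}

Put $L=\omega_X\otimes\eta$. We work on the open subset of $\J$ where $L$ is globally generated and nonspecial; its complement has codimension at least two. There the spaces $R_k=H^0(X,L^k)$ form vector bundles, of ranks $7$, $21$, $35$ for $k=1,2,3$. With $V=R_1$, consider the Koszul complex
\[
0\to\wedge^3V\to\wedge^2V\otimes V\to V\otimes R_2\to R_3\to0 .
\]
The first map is injective, and the last is surjective by the base point free pencil trick. We obtain a map between bundles of rank $112$,
\begin{equation}\label{eq:matrix}
(\wedge^2V\otimes V)/\wedge^3V\longrightarrow\ker(V\otimes R_2\to R_3),
\end{equation}
with kernel $K_{2,1}(X,L)$ and cokernel $K_{1,2}(X,L)$. We will see in Proposition \ref{prop:local} that its determinant is nonzero. Let $\fZ$ be the closure in $\J$ of its divisor.

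The class of $\fZ$ is $7c_1(R_2)-c_1(R_3)-27c_1(V)$. With $\kappa=12\lambda-\delta_0$ and $w=\langle\eta,\omega\rangle$, Grothendieck--Riemann--Roch gives
\[
c_1(R_k)=\lambda+\tbinom k2\kappa-k^2\theta+\bigl(k^2-\tfrac k2\bigr)w .
\]
The terms in $w$ cancel, and we find
\begin{equation}\label{eq:Zclass}
[\fZ]=27\lambda-4\delta_0+8\theta .
\end{equation}
By Lemma \ref{lem:pic} this holds integrally.

\subsection{A rational normal curve with eight chords}

Fix $q=2$ and put $c=q+q^{-1}$ and $e=c+1$. Let $F=\prod_{i=1}^8(z-z_i)$ be a general polynomial. After rescaling $z$ we may assume $z_1=1$. Let $V$ be the space of polynomials of degree at most $6$, and let $\Gamma\subset\PP^6$ be the rational normal curve $z\mapsto\ev_z\in V^\vee$. We denote by $\ell_i$ the chord joining the points $z_i$ and $qz_i$, and set
\[
X=\Gamma\cup\ell_1\cup\dots\cup\ell_8,\qquad\eta=\OO_X(1)\otimes\omega_X^{-1}.
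\]
The bundle $\OO_X(1)$ is globally generated and nonspecial, with space of sections $V$.

The bundle $\eta$ has degree $1$ on each chord and degree $-8$ on $\Gamma$. Since $\Gamma$ is rational, any assignment of the multiplicities $1$ and $2$ to the two ends of each chord makes $[X,\eta]$ a level $3$ curve. We choose one for which the coordinate $\tau$ belonging to $\ell_1$ smooths the node at $z_1$ to first order. Call the resulting point $x_0\in\R'$.

\begin{proposition}\label{prop:local}
The restriction to $\R'$ of the determinant of \eqref{eq:matrix} is nonzero. Its germ at $x_0$ is not divisible by the square of a nonunit.
\end{proposition}

\begin{proof}
\emph{Step 1: the syzygies of $X$.}
A linear syzygy among quadrics is an element of $V\otimes\Sym^2V$ that maps to zero in $\Sym^3V$. We view it as a polynomial $\Phi(y;z,w)$ of degree at most $6$ in each variable, symmetric in $z,w$, with vanishing cyclic sum. Its quadrics contain $\Gamma$ if and only if $\Phi(y;z,z)=0$. In that case the symmetries force
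\begin{equation}\label{eq:factor}
\Phi=(y-z)(y-w)(z-w)^2\,U(y;z,w),\qquad\sum_{\rm cyclic}(z-w)\,U(y;z,w)=0,
\end{equation}
where $U$ has degree at most $4$ in $y$ and at most $3$ in each of $z,w$. By the Eagon--Northcott resolution, these syzygies of $\Gamma$ form a space $A$ of dimension $40$.

The quadrics contain $\ell_i$ if and only if $U(y;z_i,qz_i)=0$. Now $U(y;x,qx)$ has degree at most $6$ in $x$. So for a syzygy of $X$ it vanishes identically, and
\[
U=(w-qz)(z-qw)H,\qquad H=\alpha(y)+\beta(y)(z+w)+\gamma(y)zw .
\]
Write $\alpha_k,\beta_k,\gamma_k$ for the coefficients of $y^k$. Comparing coefficients, the cyclic identity in \eqref{eq:factor} becomes
\begin{gather*}
\alpha_0=\beta_2=\gamma_4=0,\qquad \alpha_1=-c\beta_0,\qquad \alpha_3=-\gamma_1,\qquad \gamma_3=-c\beta_4,\\
\beta_1=\gamma_0,\qquad\alpha_2=-e\gamma_0,\qquad\beta_3=\alpha_4,\qquad\gamma_2=-e\alpha_4 .
\end{gather*}
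Thus $K_{2,1}(X,L)$ has the basis
\begin{gather*}
H_0=cy-(z+w),\qquad H_1=zw+(z+w)y-ey^2,\qquad H_2=y^3-zwy,\\
H_3=y^4+(z+w)y^3-ezwy^2,\qquad H_4=czwy^3-(z+w)y^4 .
\end{gather*}
By counting dimensions, the image of $A$ under $U\mapsto\bigl(U(y;z_i,qz_i)\bigr)_i$ consists of all tuples $(g_i)$ of polynomials of degree at most $4$ that satisfy
\begin{equation}\label{eq:relation}
\sum_{i=1}^8 g_i/F'(z_i)=0 .
\end{equation}
In particular the syzygies of $\Gamma\cup\ell_1$ form a space of dimension $35$.

\emph{Step 2: a deformation.}
For small $\tau\neq0$, the map
\[
f_\tau(z)=\ev_z+\frac{\tau}{z-1}\ev_q
\]
parametrizes a septic $Y_\tau$ with one node, at which $1$ and $q$ are identified. Blowing up $(z,\tau)=(1,0)$ shows that $Y_\tau$ specializes to $Y_0=\Gamma\cup\ell_1$, and that the node at $z_1$ is smoothed to first order. For $i\geq2$, attach the chord joining $f_\tau(z_i)$ and $f_\tau(qz_i+\varepsilon_i)$.

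The $\tau$-axis of this family has constant stable model, and it is the $u$-axis of $\J$ belonging to $\ell_1$. The $\varepsilon_i$ are equisingular directions. Hence all tangent vectors $(\tau,\varepsilon_2,\dots,\varepsilon_8)$ are tangent to $\R'$ at $x_0$.

For $Y_\tau$, the analogue of \eqref{eq:matrix} is a map from rank $112$ to rank $77$. By Step 1 it is surjective at $\tau=0$. So every syzygy $\Phi$ of $X$ extends to a syzygy $\Phi_\tau=\Phi+\tau\Phi'+\cdots$ of $Y_\tau$. The residue at $z=1$ of the identity $\Phi_\tau(\,\cdot\,;f_\tau(z),f_\tau(z))=0$ gives $\Phi'(y;1,q)=0$.

\emph{Step 3: the obstruction.}
The derivative at $\tau=0$ of $\Phi_\tau(f_\tau(y);f_\tau(z),f_\tau(w))$ is
\[
\Psi=\Phi'(y;z,w)+\frac{\Phi(q;z,w)}{y-1}+\frac{\Phi(y;q,w)}{z-1}+\frac{\Phi(y;z,q)}{w-1}.
\]
It has the same symmetries as $\Phi$ and vanishes for $z=w$. Therefore $\Psi=(y-z)(y-w)(z-w)^2U_1$, where $(y-1)(z-1)(w-1)U_1$ is a polynomial of degree at most $4$ in each of $z,w$.

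Put $g(x)=U_1(y;x,qx)$. Along $(z,w)=(x,qx)$ the second term of $\Psi$ is zero, and the other three vanish at $x=1$. So $g(1)=0$, the only possible finite pole of $g$ is a simple one at $x=q^{-1}$, and $g=O(x^6)$ at infinity. The residue theorem gives
\[
\sum_{i=2}^8\frac{g(z_i)}{F'(z_i)}=-\Res_{x=q^{-1}}\frac{g(x)}{F(x)}
=c_0\,\frac{y-q}{y-1}\,H(y;q^{-1},q),
\]
where $c_0\neq0$ is a constant independent of $\Phi$.

To first order, the failure of the quadrics of $\Phi_\tau$ to contain the $i$-th chord is measured by
$\tau g(z_i)+\varepsilon_i(1-q^2)z_iH(y;z_i,qz_i)$.
This is a polynomial of degree at most $4$ in $y$. The first order lift of $\Phi$ can be changed by an arbitrary syzygy of $Y_0$. By \eqref{eq:relation}, $\Phi$ therefore lifts along a tangent vector $(\tau,\varepsilon_i)$ if and only if
\begin{equation}\label{eq:obstruction}
c_0\tau\,\frac{y-q}{y-1}\,H(y;q^{-1},q)+(1-q^2)\sum_{i=2}^8\frac{\varepsilon_iz_i}{F'(z_i)}\,H(y;z_i,qz_i)=0 .
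\end{equation}

\emph{Step 4: a diagonal pencil.}
The vectors $(1,(1+q)z_i,qz_i^2)$ span $\mathbb{C}^3$. So the sum in \eqref{eq:obstruction} realizes every linear combination of $\alpha$, $\beta$, $\gamma$. Also $(y-q)/(y-1)=1+(1-q)/(y-1)$. Hence there is a plane in the tangent space, with coordinates $r,s$, on which the obstruction is
\[
H\longmapsto r\Bigl(\frac{\alpha+c\beta+\gamma}{y-1}+\gamma\Bigr)+s\beta .
\]
This map sends $H_0,\dots,H_4$ respectively to
\[
cr-s,\qquad(s-er)y,\qquad ry^2,\qquad(r+s)y^3,\qquad-sy^4 .
\]
So some nonzero syzygy lifts along exactly five lines of the plane.

Restrict \eqref{eq:matrix} to a smooth surface germ in $\R'$ tangent to this plane. The corank at $x_0$ is $5$, so the determinant has order at least $5$. Its term of degree $5$ vanishes on precisely those tangent vectors along which a nonzero element of the kernel lifts. This term is therefore a product of five distinct linear forms. Both assertions follow.
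\end{proof}

\begin{lemma}\label{lem:point}
The stable model $C$ of $X$ is a linear section of $G$ in such a way that $H^0(X,E\otimes\eta)\neq0$.
\end{lemma}

\begin{proof}
Take for $P$ the polynomials of degree at most $5$. The map
\[
p\wedge p'\longmapsto\bigl(p(z)p'(qz)-p(qz)p'(z)\bigr)/z
\]
sends $\wedge^2P$ onto the polynomials of degree at most $8$. Its transpose defines a $\PP^8\subset\PP^{14}$, which consists of the skew forms $\omega_{ab}=(q^b-q^a)\xi_{a+b-1}$.

We claim that $S=G\cap\PP^8$ is a surface. It suffices to show that its section $\xi_0=0$ has dimension at most one. Let $\xi_k$ be the first nonzero coordinate of a point of this section. If $k=1$, the Pl\"ucker relations with indices $\{0,2,a,b\}$ determine $\xi_3,\dots,\xi_8$ successively from $\xi_1,\xi_2$. If $2\leq k\leq6$, choose $a<a'<b'<b$ with $a+b=a'+b'=k+1$. The corresponding relation reads $\xi_k^2=0$, which is absurd. The points with $k\geq7$ form a line. This proves the claim.

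The surface $S$ contains the rational normal octic $z\mapsto[\ev_z\wedge\ev_{qz}]$. It also contains the chord joining its points $z/q$ and $z$, since all forms on this chord are divisible by $\ev_z$. Regard $F$ as a general linear form on $\PP^8$. Its hyperplane meets that chord at the point
\[
\nu(z)\colon\ h\longmapsto\bigl(F(z)h(z/q)-F(z/q)h(z)\bigr)/z,\qquad\deg h\leq8 .
\]
The map $\nu\colon\PP^1\to S$ has degree $14$. It is birational onto its image, because distinct chords meet only on the octic. It identifies $z_i$ with $qz_i$, at eight distinct points.

The hyperplane section of $S$ is a Cohen--Macaulay curve of degree $14$ and arithmetic genus $8$. So it equals $\nu(\PP^1)$, and its singularities are exactly eight nodes. Thus it is $C$.

Finally, $\ev_z$ defines a surjection $\nu^*E\to\OO(5)$, with kernel $\OO(9)$. Since $\eta|_\Gamma=\OO(-8)$, the bundle $E\otimes\eta$ has a nonzero section on $\Gamma$. This section extends over the chords, where the bundle is $\OO(1)^2$.
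\end{proof}

\subsection{Divisibility}

The construction below is a variant of the passage from rank two bundles to Koszul classes, which goes back to Voisin and to Aprodu and Nagel \cite{AN}.

\begin{proposition}\label{prop:divides}
The divisor $\fK=\fZ-\fB$ is effective.
\end{proposition}

\begin{proof}
The divisor $\fB$ is reduced and has no vertical components. It therefore suffices to show that $K_{1,2}(C,L)\neq0$ when $C$ is general and $\eta$ is a general point of a component of the theta divisor of $E_C$. Let $M=\ker(V\otimes\OO_C\to L)$, a bundle of rank $6$. Then
\[
K_{1,2}(C,L)^\vee=H^1(C,\wedge^2M\otimes L)^\vee\cong H^0(C,\wedge^4M\otimes\omega_C).
\]
A nonzero section $s$ of $E_C\otimes\eta$ defines $\phi\colon P\to V$ by $p\mapsto s\wedge p$. For a basis $p_1,\dots,p_6$ of $P$, set
\[
\zeta=\sum_{i<j}(-1)^{i+j}\Bigl(\,\bigwedge_{k\neq i,j}\phi(p_k)\Bigr)\otimes(p_i\wedge p_j)\ \in\ \wedge^4V\otimes H^0(C,\omega_C).
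\]
Up to a scalar this is independent of the basis. For $x\in C$, let $P_x\subset P$ be the four-dimensional space of sections vanishing at $x$. In a basis adapted to $P_x$ we see that $\zeta(x)$ spans $\wedge^4\phi(P_x)\subset\wedge^4M_x$. So $\zeta$ is a section of $\wedge^4M\otimes\omega_C$. It is nonzero if $\dim\ker\phi\leq1$, since $\phi$ is then injective on $P_x$ for general $x$.

Now $\ker\phi=H^0(C,N)$, where $N\subset E_C$ is the saturation of $s\colon\eta^{-1}\to E_C$. Suppose $h^0(N)\geq2$. By stability and the Brill--Noether theorem, $h^0(N)=2$ and $\deg N\in\{5,6\}$. Degree $6$ would give $h^0(E_C)\leq h^0(N)+h^0(\omega_C\otimes N^{-1})=5$. So $N$ is one of the finitely many pencils of degree $5$. As $N\otimes\eta$ is effective, $\eta$ then lies in a subvariety of dimension $5$. It is therefore not a general point of a divisor.
\end{proof}

\section{Divisor classes}\label{sec:classes}

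By Proposition \ref{prop:local}, neither $\fB$ nor $\fK$ contains $\R_{8,3}$. We write $\mathcal{B}$ and $\mathcal{K}$ for their restrictions to $\R'$, which are effective divisors.

\begin{proof}[Proof of Theorem \ref{thm:split}]
It remains to determine the integers of Lemma \ref{lem:congruence}. The relation there gives $a\equiv14\pmod{22}$. By \eqref{eq:Zclass}, the $\lambda$-coefficients of $\mathcal{B}$ and $\mathcal{K}$ are $a$ and $27-a$. Both are nonnegative, so $a=14$ and $b=2+t$.

By \eqref{eq:theta}, $[\mathcal{B}]=14\lambda-b\,\pi^*\delta_0+\frac23\dr$. For this class Lemma \ref{lem:slope} reads
\begin{equation}\label{eq:slack}
(126-66b)(3^{16}-1)+88\cdot3^{14}\geq0,
\end{equation}
which fails for $b\geq3$. Hence $b=2$ and $t=0$. The class of $\fK$ follows from \eqref{eq:Zclass}.
\end{proof}

Since $t=0$, Lemma \ref{lem:point} shows that
\begin{equation}\label{eq:xinB}
x_0\in\mathcal{B}.
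\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:error}]
The class of $\mathcal{B}$ has just been found. For $b=2$ the left side of \eqref{eq:slack} equals $34\cdot3^{14}+6$. Subtracting $\dr$ from the class lowers this number by $132\cdot3^{14}$, and subtracting $\delta_0'$ lowers it by $198(3^{14}-1)$. Both results are negative, so $\mathcal{B}$ contains neither divisor.

For $(a,b',b'',b^{(1)})=(196,28,56,\frac{308}3)$, the expression in Lemma \ref{lem:slope} equals
\[
-3220\cdot3^{14}-3612<0 .\qedhere
\]
\end{proof}

We can also locate the faulty step in \cite[Section 6.2]{Br}. There $L$ is a $\mathfrak{g}^3_9$ on a curve $X$ with one exceptional component, attached at $p$ and $q$. The argument uses $h^0(X,L^2(-p-q))=9$ to conclude that all sections vanishing at $p$ and $q$ come from $\Sym^2H^0(X,L)$. But $L$ is trivial on the exceptional component, so $p$ and $q$ impose a single condition on the $11$-dimensional space $H^0(X,L^2)$. The dimension is $10$, and the symmetric square supplies only a $9$-dimensional subspace.

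\section{Application to the birational geometry of $\R_{8,3}$}\label{sec:application}

\subsection{Reducible curves}

Let $\J^{t}$ be the smooth stack of pairs $[C,\eta]$ in which $C$ is a stable curve whose nodes between distinct components are all separating, and $\eta$ has degree $0$ on each component. The preimage of each $\Delta_i$ is irreducible. So the closure of $\fK$ in $\J^t$ has class
\[
13\lambda-2\delta_0+6\theta-\sum_{i=1}^4b_i\delta_i
\]
for some integers $b_i$. We bound them by test pencils, as is done on $\overline{\M}_g$ in \cite{FP}.

\begin{lemma}\label{lem:tails}
We have $b_1\geq5$, $b_2\geq8$, $b_3\geq3$ and $b_4\geq4$.
\end{lemma}

\begin{proof}
For $i=1,2,3,4$ take, respectively, a general pencil of plane cubics, of curves of type $(2,3)$ on a quadric, of plane quartics, and of curves of type $(3,3)$. All members are integral and nodal of genus $i$. The pencil has $\lambda=i$, and $\delta_0=12,20,27,34$ respectively.

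Put $k=\lceil i/2\rceil$. Blow up the base points and choose $2k+1$ of the exceptional sections, say $T_0,\dots,T_{2k}$. Along $T_0$ attach a fixed general pointed curve of genus $8-i$, carrying a general line bundle of degree $0$. On the moving component take the line bundle
\[
\OO(T_1+\dots+T_k-T_{k+1}-\dots-T_{2k}).
\]
We obtain a complete curve in $\J^t$ with $\theta=k$ and $\delta_i=-1$, on which the other $\delta_j$ with $j>0$ vanish.

The chosen base points can be any $2k+1$ general points of a general curve of genus $i$. Since $2k\geq i$, the difference of two general effective divisors of degree $k$ is a general point of the Jacobian. So our curves pass through the general point of the preimage of $\Delta_i$. They therefore meet the closure of $\fK$ nonnegatively, which means $b_i\geq2\delta_0-13i-6k$.
\end{proof}

\subsection{The canonical form}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
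The line bundle $6\theta$ is trivial on $\R_{8,3}$. By Theorem \ref{thm:split}, the equation of $\fK$ thus restricts to a nonzero section $\Omega$ of $\lambda^{13}$ on $\R_{8,3}$. It is unique up to a constant.

Regard $\Omega$ as a rational section of $\lambda^{13}$ on $\R'$. Its divisor is
\[
\mathcal{K}+2\pi^*\Delta_0-2\Delta_0^{(1)}=\mathcal{K}+2\Delta_0'+2\Delta_0''+4\Delta_0^{(1)} .
\]
Indeed, the difference of the two divisors is supported on the boundary, and its rational class is zero by \eqref{eq:theta}. Hence it is zero.

On level curves of compact type $6\theta$ is still trivial, so $\Omega$ extends there to a section of $\lambda^{13}(-\sum b_i\pi^*\Delta_i)$. By Lemma \ref{lem:tails} and \eqref{eq:canonical}, $\Omega$ is a regular section of the canonical bundle of the stack $\Rb$. Invariant holomorphic forms extend to any resolution of a finite quotient singularity \cite{FrP}. So $\Omega$ is a holomorphic $21$-form on every smooth projective model of the coarse moduli space.
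\end{proof}

\subsection{Pluricanonical forms}

We need two further results. The first is the extension theorem of Chiodo and Farkas \cite{CF}: for $\ell=3$ and $g\geq4$, pluricanonical forms on the smooth locus of the coarse moduli space extend to a resolution. The canonical class of the coarse space differs from \eqref{eq:canonical} only along one component of $\pi^*\Delta_1$, where the coefficient is $3$ instead of $2$. By Lemma \ref{lem:tails}, the form $\Omega$ on the coarse space therefore vanishes along every divisor outside $\R'$.

The second is the existence of an effective divisor $\mathcal{D}$ on $\R'$ with
\begin{equation}\label{eq:D}
[\mathcal{D}]=38\lambda-6(\delta_0'+\delta_0'')-\tfrac{32}3\dr .
\end{equation}
It is the locus where $H^0(\wedge^3M\otimes\omega_C\otimes\eta^{-1})\neq0$. Its virtual class is given by \cite[Theorem 0.7]{CEFS}, and that it is a divisor is verified by computer in \cite[Section 4]{CEFS}. The class \eqref{eq:D} is the virtual class minus $10\dr$, as in \cite[Proposition 6.2]{Br}. This subtraction is valid: on the exceptional component the bundle is $\OO(-2)^{10}\oplus\OO(-1)^{10}$, so its first cohomology has dimension at least $10$. The divisor $\mathcal{D}$ was not used in the first part of Theorem \ref{thm:main}.

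\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
We have $[\mathcal{B}]+[\mathcal{D}]=4[\mathcal{K}]$. So for some $n>0$ there is a rational function $j$ with divisor $n(\mathcal{B}+\mathcal{D}-4\mathcal{K})$ on $\R'$.

Suppose $j$ were constant. Then every local branch of $\mathcal{B}$ would be contained in $\mathcal{K}$. By \eqref{eq:xinB} there is such a branch at $x_0$. The square of its equation would divide the equation of $\mathcal{B}+\mathcal{K}=\fZ|_{\R'}$, contrary to Proposition \ref{prop:local}. Hence $j$ is not constant.

On the coarse space, $\Omega$ vanishes along every polar divisor of $j$. For large $N$, the forms $\Omega^N$ and $j\,\Omega^N$ are therefore regular on the smooth locus, and they extend to a resolution. They are linearly independent, so the Kodaira dimension is at least $1$.
\end{proof}

The classes of $\mathcal{B}$, $\mathcal{D}$ and $\mathcal{K}$ all satisfy $4a=20b'+3b^{(1)}$. Nonzero effective classes pulled back from $\M'$ satisfy $4a>20b'+3b^{(1)}$, by \eqref{eq:pencil}. So no combination of these divisors shows that the canonical class is big. A single divisor on the other side would be enough.

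\begin{corollary}\label{cor:criterion}
Suppose that $\R'$ carries an effective class $W=a\lambda-b'(\delta_0'+\delta_0'')-b^{(1)}\dr$ with $4a<20b'+3b^{(1)}$. Then $\R_{8,3}$ is of general type.
\end{corollary}

\begin{proof}
For some rational $\mu>0$, the class $W+\mu\lambda$ lies in the plane spanned by $[\mathcal{B}]$ and $[\mathcal{D}]$. Since $K_{\R'}=\frac14([\mathcal{B}]+[\mathcal{D}])$, the class $K_{\R'}-\varepsilon(W+\mu\lambda)$ is a positive combination of these two for small rational $\varepsilon>0$. Thus $K_{\R'}-\varepsilon\mu\lambda$ is effective. Multiplying by a high power of $\Omega$ removes all poles outside $\R'$. As $\lambda$ is big, so is the canonical class of the coarse space, and we conclude by \cite{CF}.
\end{proof}

\end{document}
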